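\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=2.7cm]{geometry}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\Db}{\overline{\mathbb{D}}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\Lin}{\mathscr{L}}
\renewcommand{\Re}{\operatorname{Re}}

\title{\textbf{\Large A short construction of rotating Euler--Poisson fluid bodies\\ with an external particle}}
\author{Claude}
\date{Autonomous unpublished manuscript}

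\begin{document}
\maketitle

\begin{abstract}
A planar, incompressible, self-attracting fluid body and a light point mass can revolve uniformly about each other while the fluid is in steady internal motion. Alonso-Or\'an, Kepka and Vel\'azquez proved this under a non-resonance condition. We give a short proof of their theorem in its full generality. A divided difference separates the singularity of the potential from the unknown shape, and the linearized operator is an isomorphism plus a compact operator. Neither asymptotics of its Fourier multipliers nor a multiplier theorem are needed.

\medskip
\noindent\textbf{Mathematics Subject Classification:} 35Q35, 35Q31, 35R35.
\end{abstract}

\tableofcontents

\section{Introduction and previous results}

Equilibria of rotating, self-gravitating fluids have been studied since Newton; see \cite{Cha} for the ellipsoidal figures. Their construction by perturbation of a known figure was developed by Lichtenstein \cite{Lic} and, for gaseous stars, in \cite{Hei,JM,SW}. Recent work involving a second body includes \cite{Che} on star--planet systems and \cite{MW} on tidal waves around a rigid core.

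This paper concerns a theorem of Alonso-Or\'an, Kepka and Vel\'azquez \cite[Theorem 2.1]{AKV}. It says that a circular fluid body with differential rotation persists, away from resonances, when a particle of small mass is put into orbit around it. Their proof, the only one we know of, rests on the implicit function theorem and has two long parts. The first shows that the self-potential is differentiable with respect to the shape, by H\"older estimates for high derivatives of several singular kernels \cite[Section 4.2]{AKV}. The second inverts the linearization mode by mode. It requires the asymptotics of a family of ordinary differential equations, those of a family of oscillatory integrals, and a theorem of Cardona \cite{Car} on periodic pseudodifferential operators \cite[Lemmas 5.3, 5.5, 5.8]{AKV}. Here and below we refer to the arXiv version of \cite{AKV}.

We keep the formulation and the function spaces of \cite{AKV} and replace both parts. Let $f(z)=z+h(z)$ map the unit disk conformally onto the body. For $|z|=1$ and $|y|<1$,
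\[
|f(z)-f(yz)|=|1-y|\,\Big|1+\int_0^1h'\big((1-t+ty)z\big)\,dt\Big|.
\]
The first factor depends neither on $z$ nor on $h$, and the second stays close to one. Thus the singularity is never differentiated, and the potential can be treated like any smooth nonlinearity. Next, in the linearization in a direction $g$, every term is compact except for a multiple of $\Re g'$, which is an isomorphism. So only injectivity has to be checked, and this is what the non-resonance condition provides.

These devices are known in other settings. Divided differences are standard in the study of Cauchy integrals \cite{Cal}; see \cite{DLM} for the related theory of shape dependence of layer potentials. Reducing invertibility to injectivity by compactness is customary for rotating stars \cite{Hei,JM,SW}, and the same splitting is used for vortex patches in \cite{HMV}. Wahl\'en and Weber \cite{WW} exploit the compactness of the stream function in conformal variables for water waves. Long, Wang and Zeng \cite{LWZ} obtain a stream function in such variables from the implicit function theorem, as we do. From \cite{AKV} we take the reduction in Section \ref{sec:ref}, the substitution $y\mapsto yz$ in the potential, the formulas for the multipliers and the argument for Corollary \ref{cor:main}. All of these are derived again below, and no result of \cite{AKV} is assumed.

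\subsection{Setting of the problem}

We identify $\R^2$ with $\CC$. The fluid has density one and fills a bounded domain $E$. The particle has mass $m$ and position $X\notin\overline E$. Their potentials are $U_E$ and $mU_X$, where
\[
U_E(x)=\int_EK(|x-y|)\,dy,\qquad U_X(x)=K(|x-X|),
\]
and $K$ is one of the following kernels.
\begin{itemize}
\item[(A)] $K(r)=-r^{-\nu}$ with $0<\nu<2$.
\item[(B)] $K(r)=\ln r$.
\end{itemize}
If we put $\nu=1$ in Case (B), then in both cases
\begin{equation}\label{eq:K}
|r^jK^{(j)}(r)|\le C_j\,r^{-\nu}\qquad\text{for }0<r\le4,\ j\geq0 .
\end{equation}

Let $J$ be the rotation by $\pi/2$ and $n_E$ the outer unit normal of $E$. We seek configurations that are steady in a frame turning with angular speed $\Omega_0>0$. In that frame the velocity $v$ and the non-hydrostatic pressure $P$ satisfy
\begin{equation}\label{eq:EP}
\begin{cases}
(v\cdot\nabla)v+2\Omega_0Jv-\Omega_0^2x=-\nabla P,\quad \nabla\cdot v=0&\text{in }E,\\
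n_E\cdot v=0&\text{on }\partial E,\\
P=U_E+mU_X&\text{on }\partial E,\\
\Omega_0^2X=\nabla U_E(X),\quad |E|=\pi,\\
\int_Ex\,dx+mX=0 .
\end{cases}
\end{equation}

Section \ref{sec:ref} turns \eqref{eq:EP} into an equation $\F=0$ and states the theorem. Section \ref{sec:pre} lists the classical tools and proves three elementary lemmas. We differentiate $\F$ in Section \ref{sec:der}, invert its derivative in Section \ref{sec:inv} and conclude in Section \ref{sec:proof}.

\section{Reduction of the problem and main result}\label{sec:ref}

We first recall the reduction of \cite{AKV}.

\subsubsection*{Conformal mappings}
Let $\D$ be the unit disk and $\T=\partial\D$. Let $h\in C^1(\Db)$ be holomorphic in $\D$ with $\sup|h'|<1/2$, and put $f_h(z)=z+h(z)$. Then $|f_h(z)-f_h(w)|\ge|z-w|/2$, so $f_h$ maps $\D$ conformally onto a domain $E_h$. We abbreviate $U_h=U_{E_h}$.

\subsubsection*{The stream function}
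Following the Grad--Shafranov method, fix a non-decreasing function $G$ and let $\phi_h$ solve
\begin{equation}\label{eq:phi}
\Delta\phi_h=|f_h'|^2G(\phi_h)\ \text{ in }\D,\qquad\phi_h=0\ \text{ on }\T .
\end{equation}
Lemma \ref{lem:stream} shows that this defines $\phi_h$ for small $h$, and that $\phi_0=\phi_0(r)$ is radial. The function $\psi_h=\phi_h\circ f_h^{-1}$ satisfies $\Delta\psi_h=G(\psi_h)$ in $E_h$ and vanishes on $\partial E_h$. For $\lambda\in\R$ set
\begin{equation}\label{eq:vP}
v=J\nabla\psi_h,\qquad P=\int_0^{\psi_h}\big(G(s)+2\Omega_0\big)\,ds-\frac12|v|^2+\frac{\Omega_0^2}{2}|x|^2+\lambda .
\end{equation}
Since $(v\cdot\nabla)v=\frac12\nabla|v|^2-\Delta\psi_h\nabla\psi_h$ and $Jv=-\nabla\psi_h$, the first two lines of \eqref{eq:EP} hold.

\subsubsection*{The free boundary}
Place the particle at $X=(a,0)$ and define
\begin{equation}\label{eq:F}
\F(h,a,\lambda,m)=
\begin{pmatrix}
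\Big[\dfrac{|\nabla\phi_h|^2}{2|f_h'|^2}-\dfrac{\Omega_0^2}{2}|f_h|^2+U_h\circ f_h+mU_X\circ f_h-\lambda\Big]\Big|_{\T}\\[3mm]
\Omega_0^2a-\partial_{x_1}U_h(X)\\[1mm]
|E_h|-\pi
\end{pmatrix}.
\end{equation}
The equation $\F=0$ expresses the boundary condition for $P$, the balance of forces on the particle in the $x_1$-direction, and the area constraint.

\subsubsection*{The unperturbed solution}
The potential $U_0=U_0(r)$ of the disk is radial, and $U_0'(r)>0$ for $r>1$ by Lemma \ref{lem:U0}. Given $a_0>1$, put
\begin{equation}\label{eq:base}
\Omega_0=\sqrt{U_0'(a_0)/a_0},\qquad\lambda_0=\tfrac12\phi_0'(1)^2-\tfrac12\Omega_0^2+U_0(1).
\end{equation}
Then $\F(0,a_0,\lambda_0,0)=0$.

\subsection{Notation}
Throughout, $k\in\N_0$ and $\alpha\in(0,1)$ are fixed.
\begin{itemize}
\item $H$ is the real Banach space of holomorphic functions $h\in C^{k+2,\alpha}(\Db)$ with $h(0)=0$ and $h'(0)\in\R$, with the H\"older norm $\|h\|_{k+2,\alpha}$. It is called $H_0^{k+2,\alpha}$ in \cite{AKV}.
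\item $Y=C^{k+1,\alpha}(\T;\R)$.
\item $C_D^{\ell,\alpha}$ consists of the real functions in $C^{\ell,\alpha}(\Db)$ that vanish on $\T$.
\item For a function $u$ on $\T$ we write $\widehat u(n)=\frac1{2\pi}\int_0^{2\pi}u(e^{i\varphi})e^{-in\varphi}\,d\varphi$.
\end{itemize}

\subsection{Main result and plan of the proof}
The non-resonance condition involves the numbers
\begin{equation}\label{eq:omega}
\omega_n=-\frac12\Omega_0^2-\frac{n+1}{2}\phi_0'(1)^2+(n+1)\phi_0'(1)A_n'(1)+c_n,\qquad n\ge1 .
\end{equation}
Here $A_n$ is the bounded solution on $(0,1]$ of
\begin{equation}\label{eq:An}
\frac1r(rA_n')'-\frac{n^2}{r^2}A_n-G'(\phi_0)A_n=r^nG(\phi_0),\qquad A_n(1)=0,
\end{equation}
whose existence and uniqueness are checked in the proof of Lemma \ref{lem:fourier}, and
\begin{equation}\label{eq:cn}
c_n=\begin{cases}
\displaystyle\frac12\int_\D\Big(\nu\,\frac{1-y^{n+1}}{1-y}-2(n+1)y^n\Big)\frac{dy}{|1-y|^\nu}&\text{in Case (A)},\\[4mm]
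\displaystyle\frac\pi2\Big(1-\frac1n\Big)&\text{in Case (B)}.
\end{cases}
\end{equation}

\begin{thm}\label{thm:main}
Let $G\in C^{k+3}(\R;\R)$ be non-decreasing, let $a_0>1$, and define $\Omega_0,\lambda_0$ by \eqref{eq:base}. Suppose that
\begin{equation}\label{eq:hyp}
\phi_0'(1)\ne0\qquad\text{and}\qquad\omega_n\ne0\ \text{ for all }n\ge1 .
\end{equation}
Then there exist $\delta,\varepsilon>0$ with the following property. For $|m|<\delta$, exactly one triple $(h,a,\lambda)\in H\times\R^2$ satisfies
\[
\F(h,a,\lambda,m)=0,\qquad\|h\|_{k+2,\alpha}+|a-a_0|+|\lambda-\lambda_0|<\varepsilon .
\]
This triple is a $C^1$ function of $m$.
\end{thm}

\begin{cor}\label{cor:main}
For these solutions, $E_h$ is invariant under reflection in the $x_1$-axis. Together with $X=(a,0)$ and the fields \eqref{eq:vP}, it solves the whole system \eqref{eq:EP}.
\end{cor}

To prove the theorem we show that $\F$ is of class $C^1$ (Proposition \ref{pro:F}) and that its derivative in $(h,a,\lambda)$ at the unperturbed solution is invertible (Proposition \ref{pro:inv}).

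\begin{rem}
Theorem 2.1 of \cite{AKV} is the case $a_0\ge2$, $\nu\le1$, $m\ge0$, with continuous dependence on $m$. The wider range here requires no additional argument.
\end{rem}

\begin{rem}
More general interactions are left aside in \cite[Remark 2.6]{AKV}, in particular because of the multiplier estimates they would require. The proof below applies to every $K\in C^\infty(0,\infty)$ that satisfies \eqref{eq:K} for some $\nu\in(0,2)$. One defines $c_n$ by \eqref{eq:cgen} and, in place of Lemma \ref{lem:U0}, assumes $U_0'(a_0)>0$ and $U_0''(a_0)\ne\Omega_0^2$.
\end{rem}

\section{Preliminary results}\label{sec:pre}

We use four classical theorems.
\begin{itemize}
\item \emph{Implicit function theorem} \cite[\S15]{Dei}. Let $F(x,p)$ be a map between Banach spaces, of class $C^1$ near a zero $(x_0,p_0)$, with $D_xF(x_0,p_0)$ an isomorphism. Then there are $\delta,\varepsilon>0$ such that for $\|p-p_0\|<\delta$ the map $F(\cdot,p)$ has exactly one zero with $\|x-x_0\|<\varepsilon$, and this zero is $C^1$ in $p$.
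\item \emph{Fredholm alternative} \cite[Section 5.3]{GT}. The sum of an isomorphism of Banach spaces and a compact operator has finite-dimensional kernel. If it is injective, it is an isomorphism.
\item \emph{Schauder theory} \cite[Theorems 6.14, 6.19, 8.34]{GT}. Let $\ell\in\N_0$ and $0\le c\in C^{\ell,\alpha}(\Db)$. Then $\Delta-c:C_D^{\ell+2,\alpha}\to C^{\ell,\alpha}(\Db)$ is an isomorphism. Moreover, the harmonic extension of a function in $C^{\ell+1,\alpha}(\T)$ belongs to $C^{\ell+1,\alpha}(\Db)$.
\item \emph{Sub- and supersolutions} \cite{Sat}. Let $G\in C^1(\R)$, and let $u_-\le u_+$ be smooth on $\Db$ and zero on $\T$, with $\Delta u_-\ge G(u_-)$ and $\Delta u_+\le G(u_+)$. Then $\Delta u=G(u)$ has a solution in $C_D^{2,\alpha}$.
\end{itemize}

Let $M$ be $\T$ or $\Db$. Recall that multiplication is continuous in $C^{\ell,\alpha}(M)$. Also, if $u(s,x)$ is jointly continuous and $\|u(s,\cdot)\|_{\ell,\alpha}\le N(s)$ with $N$ integrable, then differentiation under the integral sign gives
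\begin{equation}\label{eq:mink}
\Big\|\int u(s,\cdot)\,ds\Big\|_{\ell,\alpha}\le\int N(s)\,ds .
\end{equation}
The following standard lemma handles every nonlinearity in $\F$.

\begin{lem}\label{lem:comp}
Let $\Phi\in C^{\ell+3}(\R^d)$ and its derivatives up to order $\ell+3$ be bounded by $N$. For $u,w$ in a bounded subset of $C^{\ell,\alpha}(M;\R^d)$ we have
\begin{align*}
\|\Phi(u)\|_{\ell,\alpha}+\|\nabla\Phi(u)\|_{\ell,\alpha}&\le CN,\\
\|\nabla\Phi(u+w)-\nabla\Phi(u)\|_{\ell,\alpha}&\le CN\|w\|_{\ell,\alpha},\\
\|\Phi(u+w)-\Phi(u)-\nabla\Phi(u)\cdot w\|_{\ell,\alpha}&\le CN\|w\|_{\ell,\alpha}^2,
\end{align*}
with $C$ independent of $\Phi$. In particular, $u\mapsto\Phi(u)$ is a $C^1$ map into $C^{\ell,\alpha}(M)$. This last assertion remains true near $u_0$ if $\Phi$ is only defined and $C^{\ell+3}$ near $u_0(M)$.
\end{lem}

\begin{proof}
Let $\Psi$ be a partial derivative of $\Phi$ of order $0$, $1$ or $2$. A derivative of $\Psi(u)$ of order at most $\ell$ is a sum of products of a factor $(\partial^\beta\Psi)(u)$, $|\beta|\le\ell$, with derivatives of $u$ of order at most $\ell$. Since $\partial^\beta\Psi$ and its Lipschitz constant are bounded by $CN$, we get $\|\Psi(u)\|_{\ell,\alpha}\le CN$ on bounded sets. This contains the first estimate. The other two follow by \eqref{eq:mink}, because the functions to be estimated equal
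\[
\int_0^1D^2\Phi(u+tw)\,w\,dt\qquad\text{and}\qquad\int_0^1(1-t)\,D^2\Phi(u+tw)[w,w]\,dt .
\]
For the final assertion, multiply $\Phi$ by a cut-off function equal to one near $u_0(M)$.
\end{proof}

The next lemma describes the principal part of the linearization.

\begin{lem}\label{lem:iso}
The map $g\mapsto\Re g'|_\T$ is an isomorphism from $H$ onto $Y$.
\end{lem}

\begin{proof}
The map is bounded. Given $S\in Y$, let $u\in C^{k+1,\alpha}(\Db)$ be its harmonic extension and $\tilde u$ the harmonic conjugate with $\tilde u(0)=0$. As $\nabla\tilde u=J\nabla u$, also $\tilde u\in C^{k+1,\alpha}(\Db)$. The conditions $\Re g'|_\T=S$ and $g'(0)\in\R$ are equivalent to $g'=u+i\tilde u$. With $g(0)=0$ this determines exactly one $g\in H$.
\end{proof}

Finally, we need two signs for the potential of the disk.

\begin{lem}\label{lem:U0}
For $r>1$ we have $U_0'(r)>0>U_0''(r)$.
\end{lem}

\begin{proof}
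In Case (B), $U_0(r)=\pi\ln r$ by the mean value property. In Case (A), write $(1-w)^{-\nu/2}=\sum_{j\ge0}b_jw^j$ for $|w|<1$. The monomials are orthogonal in $L^2(\D)$, so
\[
U_0(r)=-r^{-\nu}\int_\D\big|(1-y/r)^{-\nu/2}\big|^2\,dy=-\pi\sum_{j\ge0}\frac{|b_j|^2}{j+1}\,r^{-\nu-2j}.
\]
Differentiating term by term gives both signs.
\end{proof}

\section{Fr\'echet derivative of the reduced problem}\label{sec:der}

\subsection{Derivative of the stream function}

\begin{lem}\label{lem:stream}
For $h$ near $0$ in $H$, problem \eqref{eq:phi} has a unique solution $\phi_h\in C_D^{k+2,\alpha}$, and $\phi_0$ is radial. The map $h\mapsto\phi_h$ is $C^1$. Its derivative $\dot\phi[g]\in C_D^{k+2,\alpha}$ at $h=0$ in the direction $g$ is determined by
\begin{equation}\label{eq:phidot}
\big(\Delta-G'(\phi_0)\big)\dot\phi[g]=2G(\phi_0)\Re g' .
\end{equation}
\end{lem}

\begin{proof}
If $\phi$ and $\tilde\phi$ both solve \eqref{eq:phi}, then
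\[
\int_\D|\nabla(\phi-\tilde\phi)|^2\,dx=-\int_\D|f_h'|^2\big(G(\phi)-G(\tilde\phi)\big)(\phi-\tilde\phi)\,dx\le0,
\]
so $\phi=\tilde\phi$. For $h=0$, the functions $u_\pm=\pm|G(0)|(1-|x|^2)/4$ are a super- and a subsolution, since $G$ is non-decreasing. Hence $\phi_0$ exists. It lies in $C_D^{k+2,\alpha}$ by Schauder theory and is radial by uniqueness.

By Lemma \ref{lem:comp} with $\ell=k$, the map $(\phi,h)\mapsto\Delta\phi-|1+h'|^2G(\phi)$ is $C^1$ from $C_D^{k+2,\alpha}\times H$ to $C^{k,\alpha}(\Db)$. Its derivative in $\phi$ at $(\phi_0,0)$ is $\Delta-G'(\phi_0)$, an isomorphism because $G'\ge0$. The implicit function theorem now gives the $C^1$ map $h\mapsto\phi_h$, and differentiating \eqref{eq:phi} gives \eqref{eq:phidot}.
\end{proof}

\subsection{Derivative of the interaction potential}

For $h\in H$, $z\in\T$ and $y\in\D$ define
\begin{equation}\label{eq:RQ}
R_yh(z)=h'(yz),\qquad Q_yh(z)=\frac{h(z)-h(yz)}{(1-y)z}=\int_0^1R_{1-t+ty}h(z)\,dt .
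\end{equation}
The curve $\varphi\mapsto ye^{i\varphi}$ lies in $\D$ and all its derivatives are bounded by one. Hence the chain rule for $R_y$, followed by \eqref{eq:mink} for $Q_y$, gives
\begin{equation}\label{eq:RQbound}
\|R_yh\|_{k+1,\alpha}+\|Q_yh\|_{k+1,\alpha}\le C\|h\|_{k+2,\alpha},\qquad|R_yh|,\,|Q_yh|\le\sup|h'|,
\end{equation}
with $C$ independent of $y$.

\begin{pro}\label{pro:pot}
The map $h\mapsto U_h\circ f_h|_\T$ is $C^1$ from a neighborhood of $0$ in $H$ to $Y$. Its derivative at $h=0$ is
\begin{equation}\label{eq:V}
Vg=\int_\D\Big(2K(|1-y|)\Re R_yg+|1-y|\,K'(|1-y|)\Re Q_yg\Big)\,dy .
\end{equation}
\end{pro}

\begin{proof}
Fix a smooth function $\chi(p,q)$ on $\CC^2$ that equals one for $|p|,|q|\le1/2$ and is supported in $|p|,|q|\le3/4$. Set
\[
\Phi_y(p,q)=\chi(p,q)\,|1+p|^2\,K\big(|1-y|\,|1+q|\big),\qquad T_yh=(R_yh,Q_yh).
\]
For $z\in\T$, parametrize $E_h$ by $y\mapsto f_h(yz)$. Since $f_h(z)-f_h(yz)=(1-y)z\,(1+Q_yh(z))$ and $\sup|h'|<1/2$, we obtain
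\begin{equation}\label{eq:key}
U_h(f_h(z))=\int_\D|f_h'(yz)|^2K\big(|f_h(z)-f_h(yz)|\big)\,dy=\int_\D\Phi_y\big(T_yh(z)\big)\,dy .
\end{equation}

By \eqref{eq:K}, $|\partial_t^j[K(st)]|\le C_js^{-\nu}$ for $0<s\le2$ and $1/4\le t\le7/4$, with new constants $C_j$. Therefore $\Phi_y$ and its derivatives up to order $k+4$ are bounded by $N(y)=C|1-y|^{-\nu}$. This function is integrable over $\D$ because $\nu<2$.

Apply Lemma \ref{lem:comp} with $\ell=k+1$, $u=T_yh$ and $w=T_yg$, and integrate its three estimates in $y$, using \eqref{eq:RQbound} and \eqref{eq:mink}. The first shows that \eqref{eq:key} belongs to $Y$ and that
\[
g\mapsto\int_\D\nabla\Phi_y(T_yh)\cdot T_yg\,dy
\]
is a bounded operator $H\to Y$. The second shows that this operator is Lipschitz in $h$. The third shows that it is the Fr\'echet derivative of \eqref{eq:key}. At $h=0$ it equals \eqref{eq:V}.
\end{proof}

\subsection{Derivative of the full problem}

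\begin{pro}\label{pro:F}
The map $\F$ is $C^1$ from a neighborhood of $(0,a_0,\lambda_0,0)$ in $H\times\R^3$ to $Y\times\R^2$. Its derivative in $(h,a,\lambda)$ at this point is
\begin{equation}\label{eq:LL}
\LL(g,b,\mu)=\Big(\Lin g-\mu,\ \big(\Omega_0^2-U_0''(a_0)\big)b-Wg,\ 2\pi g'(0)\Big),
\end{equation}
where $W$ is a bounded linear functional on $H$ and, on $\T$,
\begin{equation}\label{eq:L}
\Lin g=-\phi_0'(1)^2\Re g'+\phi_0'(1)\,\partial_r\dot\phi[g]-\Omega_0^2\Re(g/z)+Vg .
\end{equation}
\end{pro}

\begin{proof}
Near the given point, $|f_h'|$ and $|a-f_h|$ are bounded away from zero on $\Db$. Apart from $U_h\circ f_h$, the first component of $\F$ is therefore a smooth function of $(\nabla\phi_h,f_h,f_h',a,\lambda,m)$. It is $C^1$ by Lemmas \ref{lem:comp} and \ref{lem:stream} and Proposition \ref{pro:pot}. The other two components are $C^1$ by Lemma \ref{lem:comp} with $\ell=0$, applied to the integrands in
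\[
\partial_{x_1}U_h(X)=\int_\D K'(|a-f_h|)\frac{\Re(a-f_h)}{|a-f_h|}\,|f_h'|^2\,dy,\qquad|E_h|=\int_\D|f_h'|^2\,dy .
\]
Let $W$ be the derivative of the first integral in $h$ at $(0,a_0)$. The formulas then follow from the chain rule, since $\phi_0$ is radial and $\int_\D2\Re g'\,dy=2\pi g'(0)$.
\end{proof}

\section{Invertibility of the linearization}\label{sec:inv}

\begin{pro}\label{pro:inv}
If \eqref{eq:hyp} holds, then $\LL:H\times\R^2\to Y\times\R^2$ is an isomorphism.
\end{pro}

The proof combines the two lemmas below with the Fredholm alternative.

\subsubsection*{Compactness of the lower order terms}

\begin{lem}\label{lem:compact}
Each of the last three terms in \eqref{eq:L} defines a compact operator $H\to Y$.
\end{lem}

\begin{proof}
By the Arzel\`a--Ascoli theorem, a bounded operator $H\to C^{k+2,\alpha}(\T)$ is compact as an operator into $Y$. This covers $\Re(g/z)$. It also covers $\partial_r\dot\phi[g]$. Indeed, $G(\phi_0)$, $G'(\phi_0)$ and $g'$ belong to $C^{k+1,\alpha}(\Db)$, so Schauder theory for \eqref{eq:phidot} gives $\|\dot\phi[g]\|_{k+3,\alpha}\le C\|g\|_{k+2,\alpha}$.

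For $\rho<1$, let $V_\rho$ be the part of the integral \eqref{eq:V} over $|y|\le\rho$. For such $y$ we have $|1-y|\ge1-\rho$, and Cauchy's estimates bound each derivative of $g$ at $yz$ by a constant times $\sup|g|$. Using the quotient form of $Q_y$ in \eqref{eq:RQ}, we get
\[
\|R_yg\|_{k+2,\alpha}+\|Q_yg\|_{k+2,\alpha}\le C_\rho\|g\|_{k+2,\alpha}\qquad\text{for }|y|\le\rho .
\]
Thus $V_\rho$ is bounded into $C^{k+2,\alpha}(\T)$ and hence compact into $Y$. By \eqref{eq:K} and \eqref{eq:RQbound},
\[
\|V-V_\rho\|_{H\to Y}\le C\int_{\rho<|y|<1}\frac{dy}{|1-y|^\nu}\longrightarrow0\qquad\text{as }\rho\to1,
\]
so $V$ is compact as well.
\end{proof}

\subsubsection*{Fourier coefficients}

\begin{lem}\label{lem:fourier}
Let $g\in H$ have the Taylor series $\sum_{n\ge0}g_nz^{n+1}$. Then $\widehat{\Lin g}(n)=\omega_ng_n$ for all $n\ge1$.
\end{lem}

\begin{proof}
We go through the four terms of \eqref{eq:L}. If $u$ is holomorphic in $\D$ and continuous on $\Db$, then $\widehat{\Re u}(n)$ is half the $n$-th Taylor coefficient of $u$. For $u=g'$, $g/z$, $R_yg$, $Q_yg$ these Taylor coefficients are, in this order,
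\[
(n+1)g_n,\qquad g_n,\qquad(n+1)y^ng_n,\qquad\frac{1-y^{n+1}}{1-y}\,g_n .
\]
The first two produce the first two terms of \eqref{eq:omega}. The last two and Fubini's theorem show that $\widehat{Vg}(n)$ is $g_n$ times
\begin{equation}\label{eq:cgen}
\int_\D\Big((n+1)y^nK(|1-y|)+\frac12|1-y|\,K'(|1-y|)\,\frac{1-y^{n+1}}{1-y}\Big)\,dy .
\end{equation}
In Case (A) this is the definition of $c_n$. In Case (B), insert $\ln|1-y|=-\sum_{j\ge1}(y^j+\bar y^j)/(2j)$ and integrate over circles first. The two summands give $-\pi/(2n)$ and $\pi/2$, so \eqref{eq:cgen} again equals $c_n$.

It remains to treat the stream function. Problem \eqref{eq:An} has at most one bounded solution. To see this, let $d$ be a bounded real solution of the homogeneous problem and let $\eta>0$. The function $w=d+\eta\ln r$ vanishes at $1$ and tends to $-\infty$ at $0$. At a positive maximum of $w$ we would have $d>0$, hence $(rw')'=(rd')'>0$, which is impossible. So $w\le0$, and $\eta\to0$ gives $d\le0$. The same applies to $-d$.

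Now let $u_n(r)$ be the $n$-th Fourier coefficient of $\dot\phi[g]$ on the circle of radius $r$. It is bounded, and by \eqref{eq:phidot} it solves \eqref{eq:An} with the right-hand side multiplied by $(n+1)g_n$. The choice $g=z^{n+1}/(n+1)$ shows that $A_n$ exists. For general $g$, uniqueness gives $u_n=(n+1)g_nA_n$. Hence the second term of \eqref{eq:L} contributes $(n+1)\phi_0'(1)A_n'(1)g_n$, as required.
\end{proof}

\subsubsection*{Proof of Proposition \ref{pro:inv}}
Since $\phi_0'(1)\ne0$, Lemma \ref{lem:iso} shows that
\[
\LL_0(g,b,\mu)=\big(-\phi_0'(1)^2\Re g',\,b,\,\mu\big)
\]
is an isomorphism $H\times\R^2\to Y\times\R^2$. The difference $\LL-\LL_0$ consists of the operators in Lemma \ref{lem:compact} and operators of finite rank, so it is compact. By the Fredholm alternative it suffices to show that $\LL$ is injective.

Let $\LL(g,b,\mu)=0$. The third component of \eqref{eq:LL} gives $g_0=0$. The first component and Lemma \ref{lem:fourier} give $\omega_ng_n=0$ for all $n\ge1$. Hence $g=0$ by \eqref{eq:hyp}, and then $\mu=0$. Finally $b=0$, because $\Omega_0^2-U_0''(a_0)>0$ by Lemma \ref{lem:U0}. \qed

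\begin{rem}
The asymptotics of $\omega_n$ are also used in \cite{AKV} to show that only finitely many $\omega_n$ can vanish when $\phi_0'(1)\ne0$. We do not recover the asymptotics, but this consequence follows at once. If $\omega_n=0$, then $\Lin z^{n+1}$ is constant by Lemma \ref{lem:fourier}, so $(z^{n+1},b,\mu)\in\ker\LL$ for suitable $b$ and $\mu$. This kernel has finite dimension.
\end{rem}

\section{Proof of the main theorem and consequences}\label{sec:proof}

\subsubsection*{Proof of Theorem \ref{thm:main}}
By \eqref{eq:base}, the point $(0,a_0,\lambda_0,0)$ is a zero of $\F$. Propositions \ref{pro:F} and \ref{pro:inv} verify the hypotheses of the implicit function theorem there, with $m$ as the parameter. Its conclusion is the assertion of the theorem. \qed

\subsubsection*{Proof of Corollary \ref{cor:main}}
We follow \cite[Section 6]{AKV} and write $E=E_h$.

\paragraph{Step 1: Reflection.}
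The function $h^*(z)=\overline{h(\bar z)}$ lies in $H$ and has the same norm as $h$. The domain $E_{h^*}$ is the mirror image of $E$, and $\phi_{h^*}(z)=\phi_h(\bar z)$ by uniqueness for \eqref{eq:phi}. So replacing $h$ by $h^*$ composes the first component of $\F$ with $z\mapsto\bar z$ and leaves the other two unchanged. The uniqueness in Theorem \ref{thm:main} forces $h^*=h$. Thus $E$ is symmetric and $\partial_{x_2}U_E(X)=0$. In view of \eqref{eq:vP} and \eqref{eq:F}, only the last line of \eqref{eq:EP} remains to be proved.

\paragraph{Step 2: Center of mass.}
The fields $v$ and $P$ belong to $C^1(\overline E)$. Integrate the momentum equation over $E$. The terms $(v\cdot\nabla)v=\operatorname{div}(v\otimes v)$ and $Jv=-\nabla\psi_h$ have integral zero, because $n_E\cdot v$ and $\psi_h$ vanish on $\partial E$. What is left is
\[
\Omega_0^2\int_Ex\,dx=\int_{\partial E}P\,n_E\,dS=\int_{\partial E}U_E\,n_E\,dS+m\int_E\nabla U_X\,dx .
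\]
The last integral equals $-\nabla U_E(X)=-\Omega_0^2X$. For the one before it, put $K_\eta(x)=K(\sqrt{|x|^2+\eta^2})$ with $0<\eta<1$. Since $\nabla K_\eta$ is odd,
\[
\int_{\partial E}\int_EK_\eta(x-y)\,n_E(x)\,dy\,dS(x)=\int_E\int_E\nabla K_\eta(x-y)\,dy\,dx=0 .
\]
The diameter of $E$ is at most $3$, so \eqref{eq:K} gives $|K_\eta(x-y)|\le C|x-y|^{-\nu}$. Letting $\eta\to0$ by dominated convergence, we find $\int_{\partial E}U_E\,n_E\,dS=0$. As $\Omega_0>0$, it follows that $\int_Ex\,dx+mX=0$. \qed

\end{document}
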